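\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\LG}{\mathcal{L}_{n}^{\mathrm{G}}}

\begin{document}
\title{A short proof of the simplex formula for Goncharov's Grassmannian polylogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
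Rojas \cite{Roj26} proved that the integral of the Borel invariant form over the ideal simplex in $\mathrm{SL}_n(\C)/\mathrm{SU}(n)$ attached to $2n$ hyperplanes converges absolutely and is an explicit multiple of Goncharov's Grassmannian $n$-logarithm. We give a short, self-contained proof of this theorem, including degenerate configurations and the exact constant. We write the Borel form as an integral over $\CP^{n-1}$ and subtract a term whose integral is zero. The convergence and the value then follow together from the Fubini--Tonelli theorem, with no regularisation and no resolution of singularities.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The volume of an ideal hyperbolic tetrahedron is the Bloch--Wigner dilogarithm of the cross-ratio of its vertices. Both sides of this classical formula have analogues in every weight $n\geq 2$. The volume becomes an integral over a simplex in the symmetric space $\mathcal{H}_n=\mathrm{SL}_n(\C)/\mathrm{SU}(n)$, and the dilogarithm becomes an integral over $\CP^{n-1}$. The purpose of this paper is to show by an elementary calculation that the two still agree.

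\subsection{Goncharov's Grassmannian $n$-logarithm}
To $2n$ hyperplanes in $\CP^{n-1}$, Goncharov \cite{Gon05} attaches a number $\LG(h_0,\ldots,h_{2n-1})$, their single-valued Grassmannian $n$-logarithm. The same hyperplanes are the kernels of $2n$ semidefinite Hermitian forms of rank one. The convex combinations of these forms sweep out an ideal simplex $C(h_0,\ldots,h_{2n-1})$ in $\mathcal{H}_n$, over which one can try to integrate the Borel invariant form $\omega_n$. The definitions are recalled in Sections \ref{sec:average} and \ref{subsec:setting}. The comparison of the two constructions was posed as a problem in \cite[\S 7.4]{Gon05}, following a suggestion of Kontsevich and of Nekov\'a\v{r}. It is settled by the first main theorem of \cite{Roj26}, which we reprove.

\begin{introtheorem}[Rojas; Corollary \ref{cor:main}]\label{thm:intro}
Suppose that $n\geq2$ and that the hyperplanes $h_0,\ldots,h_{2n-1}\subset\CP^{n-1}$ have empty intersection. Then $\omega_n$ is absolutely integrable over $C(h_0,\ldots,h_{2n-1})$, and
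\[
\int_{C(h_0,\ldots,h_{2n-1})}\omega_n=-\frac{2n-1}{4^{n-1}}\binom{2n-2}{n-1}\LG(h_0,\ldots,h_{2n-1}).
\]
\end{introtheorem}

The hyperplanes need not be distinct or in general position. For configurations coming from graphs, the left-hand side is, up to normalisation, one of the canonical integrals of Brown \cite{Bro21}; see \cite{Roj26} for this and other applications.

We know of two earlier approaches. Rojas starts from Goncharov's computation \cite[Theorem 5.7]{Gon05} of the derivative of a certain cocycle on $\mathcal{H}_n$. He integrates it over simplices with positive definite vertices by a transgression formula, which rests on the Genocchi--Hermite formula and the Poincar\'e lemma. He then proves absolute integrability for ideal vertices by an estimate on a resolution of singularities, and reaches these vertices by regularisation and dominated convergence. For real configurations and $n\geq3$, Portner \cite{Por26} had already identified the simplex integral with a Rossi--Willwacher integral, which has the same shape as Goncharov's. He evaluates an auxiliary integral on the product of $\C^n$ and the simplex in both orders, and identifies the trace form through an expansion in minors and permanents.

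\subsection{Subtracting a null integral}
Like both of these proofs, ours exchanges two integrations. What shortens it is the choice of integrand. Put $m=2n-1$. In suitable coordinates $t\in\R^m_{>0}$ on the simplex, the density of $\omega_n$ is a constant times
\[
\int_{\CP^{n-1}}\frac{\dd a_2\wedge\cdots\wedge\dd a_m}{(a_1+L_t)^m},\qquad L_t=t_0+t_2a_2+\cdots+t_ma_m,
\]
where $a_j=|f_j|^2$ and $f_j$ has divisor $h_j-h_0$. The integrations cannot be exchanged yet, because the integral over $t$ diverges logarithmically. But the displayed integral vanishes when $a_1$ is replaced by $1$, so we may subtract that version of it for free. The difference of the two kernels has constant sign in $t$, and its integral over $t$ is a constant times $\log a_1/(a_2\cdots a_m)$. This produces Goncharov's integrand point by point, and it bounds the simplex integral at the same time.

The argument has two inputs, both proved below. The first is the formula for the Borel form (Proposition \ref{prop:average}). It is equivalent to the computation of Goncharov mentioned above. We derive it from the standard formula for the moments of a random unit vector, using a matrix of anticommuting entries as in Rosset's proof of the Amitsur--Levitzki identity \cite{Ros76}. The second is the absolute convergence of the integral defining $\LG$ (Proposition \ref{prop:convergence}), obtained in \cite[\S 2]{Gon05} by resolution of singularities. For this we borrow two observations from the theory of amoebas. The logarithm and argument maps have the same Jacobian \cite{PR04,MN11}, and on a linear space the argument map is injective at regular points \cite{NP12}. Cramer's rule and the finiteness of the Mahler measure then handle the remaining logarithm.

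\subsection*{Notation}
Throughout, $n\geq 2$, $r=n-1$ and $m=2n-1=2r+1$. We write $X=\CP^{r}$ and give it the complex orientation. A Hermitian $n\times n$ matrix $K$ is identified with the form $z\mapsto z^*Kz$, and $K/H$ denotes the function $[z]\mapsto z^*Kz/z^*Hz$ on $X$. For a form $\alpha$ of top degree, $|\alpha|$ is the associated positive density. Wedge products of one-forms are evaluated as determinants.

\section{The Borel form as an average over projective space}\label{sec:average}

On the cone of positive definite Hermitian matrices $H$, set
\[
\theta=H^{-1}\dd H,\qquad \beta=\tr(\theta^m).
\]
The quotient of this cone by positive scalars is $\mathcal{H}_n$. If we identify $\mathcal{H}_n$ with the matrices of determinant one, the \textsf{Borel invariant form} $\omega_n$ is the restriction of $2^{-m}\beta$.

Moving the first factor of $\tr(\theta^{2j})$ to the last place changes its sign. Hence
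\begin{equation}\label{eqn:even}
\tr(\theta^{2j})=0\qquad(j\geq1).
\end{equation}
Multiplying $H$ by a positive function $\lambda$ adds the scalar one-form $\dd\log\lambda$ to $\theta$. This leaves $\theta^2$ unchanged, and so changes $\beta$ by $\dd\log\lambda\wedge\tr(\theta^{2r})=0$. Taking $\lambda=(\det H)^{-1/n}$, we see that $\beta$ is the pullback of $2^m\omega_n$ to the cone. The projection to $\mathcal{H}_n$ kills the tangent vector $H$ at the point $H$, so
\begin{equation}\label{eqn:radial}
\beta_H(K_1,\ldots,K_m)=0\quad\text{if } H\in\operatorname{span}_{\R}(K_1,\ldots,K_m).
\end{equation}

Let $\mu$ be the $\mathrm{U}(n)$-invariant volume form on $X$ of total mass one. In integrals against $\mu$, points of $X$ are represented by unit vectors $z$. The next lemma is well known; see for instance \cite[Proposition 6]{Har13}.

\begin{lemma}\label{lem:moments}
For any $n\times n$ matrices $A_1,\ldots,A_n$,
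\[
\int_X (z^*A_1z)\cdots(z^*A_nz)\,\mu=\frac{r!}{m!}\sum_{\sigma\in\Sigma_n}\ \prod_{\text{cycles }(j_1\ldots j_s)\text{ of }\sigma}\tr(A_{j_1}\cdots A_{j_s}).
\]
\end{lemma}
\begin{proof}
The operator $\int_X(zz^*)^{\otimes n}\mu$ on $(\C^n)^{\otimes n}$ is self-adjoint, commutes with $\mathrm{U}(n)$, has trace one, and takes values in the irreducible representation $\operatorname{Sym}^n\C^n$. By Schur's lemma, it is the projector $\frac1{n!}\sum_\sigma\sigma$ divided by $\dim\operatorname{Sym}^n\C^n=m!/(n!\,r!)$. Multiply by $A_1\otimes\cdots\otimes A_n$ and take the trace.
\end{proof}

For smooth functions $k_1,\ldots,k_m$ on $X$, consider the form of top degree
\begin{equation}\label{eqn:rho}
\rho(k_1,\ldots,k_m)=\sum_{j=1}^m(-1)^{j-1}k_j\,\dd k_1\wedge\cdots\wedge\widehat{\dd k_j}\wedge\cdots\wedge\dd k_m
=k_1^m\,\dd\frac{k_2}{k_1}\wedge\cdots\wedge\dd\frac{k_m}{k_1}.
\end{equation}
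The second expression is valid where $k_1\neq0$, as one sees by expanding it.

\begin{proposition}\label{prop:average}
If $H$ is positive definite and $K_1,\ldots,K_m$ are Hermitian, then
\[
\beta_H(K_1,\ldots,K_m)=\frac{m!}{(-2\pi i)^r}\int_X\rho\left(\frac{K_1}{H},\ldots,\frac{K_m}{H}\right).
\]
\end{proposition}
\begin{proof}
Neither side changes under a complex linear change of basis, so we may assume that $H=I$. Then $\theta$ is the matrix of one-forms $\theta_{pq}(K)=K_{pq}$, where $0\leq p,q\leq r$. Put $k_j=K_j/I$. We claim that, at the point of $X$ represented by a unit vector $z$,
\begin{equation}\label{eqn:pointwise}
\rho(k_1,\ldots,k_m)=\frac{(-2\pi i)^r}{(r!)^2}\,\bigl[(z^*\theta z)\wedge(z^*\theta^2z)^{r}\bigr](K_1,\ldots,K_m)\,\mu.
\end{equation}
By unitary invariance, it is enough to check this at the origin of the chart $[1:w_1:\cdots:w_r]$. There the function $K/I$ has value $K_{00}$ and differential $\sum_{p\geq1}(K_{0p}\,\dd w_p+K_{p0}\,\dd\bar w_p)$. The sum in \eqref{eqn:rho} is therefore the Laplace expansion of a determinant:
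\[
\rho(k_1,\ldots,k_m)=\Bigl[\theta_{00}\wedge\bigwedge_{p=1}^r(\theta_{0p}\wedge\theta_{p0})\Bigr](K_1,\ldots,K_m)\ \bigwedge_{p=1}^r(\dd w_p\wedge\dd\bar w_p).
\]
Since $(\theta^2)_{00}=\sum_{p\geq1}\theta_{0p}\wedge\theta_{p0}$, the form in brackets is $\theta_{00}\wedge\bigl((\theta^2)_{00}\bigr)^r/r!$. Since $\mu$ is $r!\,\pi^{-r}(1+|w|^2)^{-n}$ times the Euclidean volume form, the last factor is $(-2\pi i)^r\mu/r!$. This proves \eqref{eqn:pointwise}.

Now apply Lemma \ref{lem:moments} with $A_1=\theta$ and $A_2=\cdots=A_n=\theta^2$. This is legitimate because the lemma is multilinear and the entries of $\theta^2$ commute with all forms. By \eqref{eqn:even}, a cycle not containing the index $1$ contributes zero. Only the $r!$ cycles of length $n$ remain, and each contributes $\tr(\theta^m)$. Thus
\[
\int_X(z^*\theta z)\wedge(z^*\theta^2z)^r\,\mu=\frac{(r!)^2}{m!}\tr(\theta^m),
\]
and integrating \eqref{eqn:pointwise} gives the proposition.
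\end{proof}

\begin{remark}
To check the constant, take $n=2$, $H=I$ and the three Pauli matrices. The left-hand side is $12i$. The map $(k_1,k_2,k_3)$ is an orientation-preserving diffeomorphism from $X$ to the unit sphere, and $\rho$ is the pullback of the area form. So the right-hand side is $6\cdot4\pi/(-2\pi i)=12i$.
\end{remark}

\section{Goncharov's Grassmannian $n$-logarithm}

\subsection{Setting}\label{subsec:setting}
Fix hyperplanes $h_0,\ldots,h_m\subset X$ with empty intersection, and let $U$ be the complement of their union. Choose linear forms $\ell_j$ defining them, and set
\[
f_j=\ell_j/\ell_0,\qquad Q_j=|\ell_j|^2,\qquad \eta=\log|f_1|\,\dd\log|f_2|\wedge\cdots\wedge\dd\log|f_m|.
\]
Every choice of rational functions $f_j$ with divisors $h_j-h_0$ arises in this way. We use the normalisations of \cite[\S 2.1]{Roj26}.

\begin{definition}\label{def:L}
The \textsf{Grassmannian $n$-logarithm} of the configuration is
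\[
\LG(h_0,\ldots,h_m)=-\frac{(-4)^r}{(2\pi i)^r}\binom{2r}{r}^{-1}\int_U\eta.
\]
\end{definition}

Let $\Delta^m=\{(t_0,\ldots,t_m)\in\R_{\geq0}^{m+1}:\sum t_j=1\}$, oriented by $\dd t_1\wedge\cdots\wedge\dd t_m$. As the hyperplanes have no common point, $\sum t_jQ_j$ is positive definite whenever all $t_j$ are positive. The \textsf{ideal simplex} $C=C(h_0,\ldots,h_m)$ is the map $t\mapsto[\sum t_jQ_j]$ from the interior of $\Delta^m$ to $\mathcal{H}_n$. It need not be injective, and integrals over $C$ are integrals of pullbacks to $\Delta^m$. Rescaling the $\ell_j$ only changes $C$ by an orientation-preserving reparametrisation.

\subsection{Convergence of Goncharov's integral}
A nonzero trigonometric polynomial $P$ in several variables has integrable $\log|P|$ on the torus; this is the finiteness of the Mahler measure \cite{Mah62}. Indeed, $\log|P|$ is bounded above. By Jensen's formula, its mean over the last variable is at least $\log|P_0|$, where $P_0$ is the leading coefficient in that variable. Induction on the number of variables shows that its integral is not $-\infty$.

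\begin{proposition}\label{prop:convergence}
We have $\int_U|\eta|<\infty$.
\end{proposition}
\begin{proof}
Identify $X\setminus h_0$ with $\C^r=\R^{2r}$, so that the $f_j$ are affine functions. By the Cauchy--Riemann equations, $\dd\log|f_j|=(\dd\arg f_j)\circ J$, where the complex structure $J$ has real determinant one. Hence
\[
\eta=\log|f_1|\,\dd\arg f_2\wedge\cdots\wedge\dd\arg f_m.
\]
Let $V\subset U$ be the open set where $\dd\arg f_2,\ldots,\dd\arg f_m$ are linearly independent. The form $\eta$ vanishes outside $V$, so we may assume that $V$ is nonempty. The map
\[
\Theta=(\arg f_2,\ldots,\arg f_m)\colon V\longrightarrow T=(\R/2\pi\mathbf{Z})^{2r}
\]
is a local diffeomorphism. If $w\in V$ and $\Theta(w)=\phi$, then $w$ is a solution of
\[
\operatorname{Im}\bigl(e^{-i\phi_j}f_j(w)\bigr)=0\qquad(2\leq j\leq m).
\]
For fixed $\phi$, these are $2r$ real affine equations in $2r$ real unknowns. Their linear parts are $|f_j(w)|\,(\dd\arg f_j)_w$, which are independent. So $w$ is the only solution, and $\Theta$ is injective.

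The coefficients of the system are trigonometric polynomials in $\phi$, and $f_1$ is affine. Cramer's rule therefore gives $f_1=(P/R)\circ\Theta$ on $V$, where $P$ and $R$ are trigonometric polynomials and $R$ is the determinant of the system. Neither $P$ nor $R$ vanishes on $\Theta(V)$. Changing variables, we get
\[
\int_U|\eta|=\int_{\Theta(V)}\bigl|\log|P/R|\bigr|\,\dd\phi\leq\int_T\bigl|\log|P|\bigr|\,\dd\phi+\int_T\bigl|\log|R|\bigr|\,\dd\phi<\infty.\qedhere
\]
\end{proof}

\subsection{Integration over the ideal simplex}

\begin{theorem}\label{thm:main}
We have
\[
\int_C|\omega_n|\leq\frac{m}{(2\pi)^r}\int_U|\eta|<\infty
\qquad\text{and}\qquad
\int_C\omega_n=\frac{m}{(-2\pi i)^r}\int_U\eta.
\]
\end{theorem}
\begin{proof}
Regard $t_0,\ldots,t_m$ as homogeneous coordinates on the open simplex and use the chart $t_1=1$, with coordinates $t=(t_0,t_2,\ldots,t_m)\in\R_{>0}^m$. The orientation of $\Delta^m$ is that of $\sum_j(-1)^jt_j\,\dd t_0\wedge\cdots\wedge\widehat{\dd t_j}\wedge\cdots\wedge\dd t_m$, which in this chart is $-\dd t_0\wedge\dd t_2\wedge\cdots\wedge\dd t_m$. So, with respect to Lebesgue measure $\dd t$, the density of $2^m\omega_n$ on $C$ is
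\[
B(t)=-\beta_{H_t}(Q_0,Q_2,\ldots,Q_m),\qquad H_t=Q_1+t_0Q_0+t_2Q_2+\cdots+t_mQ_m.
\]
On $U$, put
\[
a_j=\frac{Q_j}{Q_0}=|f_j|^2,\qquad L_t=t_0+t_2a_2+\cdots+t_ma_m,\qquad \nu=\dd a_2\wedge\cdots\wedge\dd a_m.
\]
Since $H_t/Q_0=a_1+L_t$, Proposition \ref{prop:average} and \eqref{eqn:rho} give
\begin{equation}\label{eqn:density}
B(t)=-\frac{m!}{(-2\pi i)^r}\int_U\frac{\nu}{(a_1+L_t)^m}.
\end{equation}

We claim that, for every $t$,
\begin{equation}\label{eqn:null}
\int_U\frac{\nu}{(1+L_t)^m}=0.
\end{equation}
Suppose first that $h_0,h_2,\ldots,h_m$ have a common point. Then $a_2,\ldots,a_m$ factor through the projection from that point to $\CP^{r-1}$, which has real dimension less than $2r$, so $\nu=0$. Otherwise, $H'_t=(1+t_0)Q_0+t_2Q_2+\cdots+t_mQ_m$ is positive definite. By Proposition \ref{prop:average} and \eqref{eqn:rho} again, the integral in \eqref{eqn:null} is a constant times $\beta_{H'_t}(Q_0,Q_2,\ldots,Q_m)$, which is zero by \eqref{eqn:radial}. This proves the claim.

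The integrands in \eqref{eqn:density} and \eqref{eqn:null} extend smoothly to $X$, so we may combine them:
\begin{equation}\label{eqn:subtracted}
B(t)=\frac{m!}{(-2\pi i)^r}\int_U F_t\,\nu,\qquad
F_t=\frac1{(1+L_t)^m}-\frac1{(a_1+L_t)^m}=m\int_1^{a_1}\frac{\dd s}{(s+L_t)^{m+1}}.
\end{equation}
Fix a point of $U$. The sign of $F_t$ is that of $\log a_1$, whatever the value of $t$. Integrating out the $m$ variables $t_0,t_2,\ldots,t_m$ one at a time gives
\[
\int_{\R^m_{>0}}\frac{\dd t}{(s+L_t)^{m+1}}=\frac{1}{m!\,s\,a_2\cdots a_m}.
\]
It follows that $\int F_t\,\dd t=\log a_1/\bigl((m-1)!\,a_2\cdots a_m\bigr)$. Since $\log a_j=2\log|f_j|$, we obtain the pointwise identities
\begin{equation}\label{eqn:fibre}
\Bigl(\int_{\R^m_{>0}}F_t\,\dd t\Bigr)\nu=\frac{2^m}{(m-1)!}\,\eta,\qquad
\Bigl(\int_{\R^m_{>0}}|F_t|\,\dd t\Bigr)|\nu|=\frac{2^m}{(m-1)!}\,|\eta|.
\end{equation}
By Tonelli's theorem, the second identity and Proposition \ref{prop:convergence} show that $F_t\,\nu$ is absolutely integrable on $\R^m_{>0}\times U$. Together with \eqref{eqn:subtracted}, this gives
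\[
2^m\int_C|\omega_n|=\int_{\R^m_{>0}}|B(t)|\,\dd t\leq\frac{2^m\,m}{(2\pi)^r}\int_U|\eta|.
\]
Fubini's theorem and the first identity in \eqref{eqn:fibre} now give
\[
2^m\int_C\omega_n=\int_{\R^m_{>0}}B(t)\,\dd t=\frac{2^m\,m}{(-2\pi i)^r}\int_U\eta.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
The integral of $\omega_n$ over $C(h_0,\ldots,h_{2n-1})$ is absolutely convergent and equals
\[
-\frac{2n-1}{4^{n-1}}\binom{2n-2}{n-1}\LG(h_0,\ldots,h_{2n-1}).
\]
\end{corollary}
\begin{proof}
Definition \ref{def:L} says that $(-2\pi i)^{-r}\int_U\eta=-4^{-r}\binom{2r}{r}\LG(h_0,\ldots,h_m)$. Substitute this into Theorem \ref{thm:main}.
\end{proof}

\end{document}
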